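# Multi-Fragment Euclidean TSP with Sorted Lists and a Heap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Mamano et al. that the greedy multi-fragment tour of $n$ points can be found in $O(n\log n)$ time, in any fixed dimension and under any $L_p$ metric. We sort the points into a constant number of lists so that the next greedy edge always joins two path endpoints with few other endpoints between them in some list. A binary heap then delivers the edges in order. The algorithm is deterministic and needs no nearest-neighbor structure, floor function, or bit operations.

## 1 Introduction

The *multi-fragment* heuristic for the traveling salesperson problem (TSP) grows a collection of disjoint paths, always adding the shortest edge that joins two of them end to end. Mamano, Efrat, Eppstein, Frishberg, Goodrich, Kobourov, Matias, and Polishchuk [12, Section 3.2] showed how to compute the resulting tour in $O(n\log n)$ time in any fixed dimension. In this paper, we reprove this theorem from scratch. We do not treat the other problems studied in [12]. We start by recalling what the existing proof requires.

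### 1.1 Prior work: chains and orderings

Bentley [3] implemented the heuristic with $k$-d trees and observed that it is fast on random inputs. Eppstein [11] obtained $O(n^2)$ time for arbitrary distances.

The only proof of a worst-case $O(n\log n)$ bound that we know of is the one in [12]. It starts from the dynamic approximate $k$-nearest-neighbor structure of Arya et al. [1]. A packing argument in thin shells turns this into a *soft nearest-neighbor* structure, which is then extended to return triples of points, and again to store paths. A nearest-neighbor chain, adapted to soft answers, uses this structure to find mutually nearest paths. Since the chain joins paths out of greedy order, a further induction shows that it produces the right tour.

Our approach is closest to the work of Chan [8] on closest pairs. He sorts the points along several copies of the Z-order [13], shifted as in [4, 7], and maintains the closest pair by comparing each point with a constant number of predecessors and successors. Chan, Har-Peled, and Jones [9] developed this idea into *locality-sensitive orderings*. These methods use bit operations on coordinates, which the standard real RAM does not provide. See de Berg et al. [10] for a discussion of this issue.

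### 1.2 Our contributions

Our proof has two parts. The only results it takes for granted are the running times of sorting, binary search, and binary heaps.

**Local lists.** We give a replacement for shifted Z-orders that works for arbitrary real coordinates. We cut each axis by repeated trisection and color the cuts alternately red and blue. Since cuts arrive in adjacent pairs, the colors alternate at every scale, and choosing a color does the job of choosing a shift.

**Multi-fragment TSP.** We show that Chan's method also finds the closest pair of endpoints *on different paths*, because a path has only two ends. Thus, we can run the heuristic in its original order, with no nearest-neighbor queries, no chain, and no reordering argument.

**Paper organization.** Section 2 constructs the lists, Section 3 uses them to compute the tour, and Section 4 closes with remarks and questions.

## 2 Local Lists

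Fix a dimension $\delta$ and an $L_p$ metric $d$, with $1\le p\le\infty$. Let $P$ be a set of $n\ge 3$ points in $\mathbb R^\delta$. We work on a real RAM where two distances can be compared in constant time. All we use about the metric is that

$$\max_i |x_i-y_i|\;\le\; d(x,y)\;\le\;\delta\max_i |x_i-y_i|. \tag{1}$$

In a list, the *stretch* between $x$ and $y$ consists of $x$, $y$, and all the elements between them. All cubes are closed and axis-parallel.

**Definition 2.1 (Local lists).** A family of lists, each a permutation of $P$, is *local* if, for any distinct $x,y\in P$, there is a list in which the stretch between $x$ and $y$ can be covered by $2^\delta$ cubes of side $3\,d(x,y)$.

The cubes need not be close to each other.

**Theorem 2.2.** *A local family of $2^\delta$ lists can be computed in $O(n\log n)$ time.*

### 2.1 Construction by trisection

An *$i$-wall* is a hyperplane perpendicular to axis $i$. A point $x$ is *below* the $i$-wall at position $w$ if $x_i\le w$, and *above* it otherwise. With this convention, a finite set of $i$-walls partitions space into *$i$-slabs*, including the unbounded ones.

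The *extent* of an $i$-slab is the smallest interval containing the $i$-th coordinates of the points of $P$ in it. Its *width* is the length of its extent, or $0$ if it has no points of $P$. As in the fair split tree of Callahan and Kosaraju [6], we position cuts relative to extents, so that no step is wasted on empty space.

---

**Algorithm 1.** Wall placement.

1. Start with no walls, so that each axis has a single slab.
2. While some slab has positive width:
   - Take a widest slab over all axes, say an $i$-slab with extent $[a,b]$.
   - Create $i$-walls at $a+\frac13(b-a)$ and $a+\frac23(b-a)$, in this order.

---

A step on axis $i$ separates the points with coordinate $a$ from those with coordinate $b$, so it increases the number of $i$-slabs that meet $P$. Hence, there are at most $n-1$ steps per axis, and $O(n)$ walls in total.

Call an $i$-wall *red* if its rank by position among the current $i$-walls is odd, and *blue* if it is even. The two walls created in a step are adjacent, so the rank of each older wall changes by $0$ or $2$. Therefore, **no wall changes color from one step to the next, and the colors alternate along each axis after every step.** For example, the points $0,4,5,9$ on a line first get walls at $3$ (red) and $6$ (blue), and then at $13/3$ (blue) and $14/3$ (red).

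We define one list $L_\sigma$ for each $\sigma\in\{\text{red},\text{blue}\}^\delta$. The *$\sigma$-walls* are the $i$-walls of color $\sigma_i$, for $i=1,\dots,\delta$. The *$\sigma$-code* of a point has one bit for each $\sigma$-wall, in order of creation: $0$ if the point is below the wall and $1$ if it is above. The list $L_\sigma$ is $P$ sorted lexicographically by $\sigma$-code, with ties broken arbitrarily.

### 2.2 Analysis

Theorem 2.2 follows from the next two lemmas.

**Lemma 2.3.** *The lists $L_\sigma$ form a local family.*

*Proof.* Let $x,y\in P$ be distinct, and let $r=d(x,y)$. Pause Algorithm 1 between steps, at the first moment when all slabs have width at most $3r$. Call the walls and slabs present at this moment *early*.

Each step so far trisected an extent $[a,b]$ with $b-a>3r$, and no older wall on that axis was in $(a,b)$. Thus, the two new walls were more than $r$ away from each other and from all older parallel walls. It follows that any two early $i$-walls are more than $r$ apart.

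By (1), $|x_i-y_i|\le r$, so at most one early $i$-wall separates $x$ from $y$. Let $\sigma_i$ be the color that this wall does not have, or either color if there is no such wall. Then no early $\sigma$-wall separates $x$ from $y$.

The early $\sigma$-walls give a prefix of each $\sigma$-code. Since $x$ and $y$ have the same prefix, so does every point in the stretch between them in $L_\sigma$. That is, no early $\sigma$-wall separates two points of the stretch. The early walls alternate in color, so, for each $i$, the stretch lies within at most two consecutive early $i$-slabs.

Classifying the points of the stretch by their slab on each axis gives at most $2^\delta$ classes. Early slabs have width at most $3r$, so each class fits in a cube of side $3r$. ∎

**Lemma 2.4.** *The lists $L_\sigma$ can be computed in $O(n\log n)$ time.*

*Proof.* Sort $P$ along each axis. The points of a slab form a range in one of the sorted arrays, and the ends of the range give its extent. Keep the slabs of positive width in a max-heap by width. A step of Algorithm 1 then takes two binary searches and $O(1)$ heap operations. Sorting the final walls by position gives their colors. All this takes $O(n\log n)$ time.

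Now fix $\sigma$. To sort $P$, it suffices to compare two $\sigma$-codes in constant time without writing them down. Two codes first differ at the oldest $\sigma$-wall separating the two points, and they are equal if there is no such wall. So we only need to find that wall.

For each axis $i$, make an array of the $i$-walls of color $\sigma_i$, sorted by position, and locate every point of $P$ in it once by binary search. The walls in this array that separate two given points then form a known range, and we need the oldest wall in that range.

For this, we use the standard doubling table (see [2]). Store the oldest wall of every range whose length is a power of two. There are $O(n\log n)$ such ranges, and each entry is computed in constant time from the entries for its two halves. Any nonempty range is the union of two stored ranges, possibly overlapping, and we also tabulate which power of two to use for each length. Thus, $O(1)$ lookups give the oldest separating $\sigma$-wall on each axis, and we take the oldest of these at most $\delta$ walls. ∎

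## 3 Multi-Fragment Euclidean TSP

The heuristic maintains a partition of $P$ into paths, starting with $n$ single-point paths. A point is *live* if its degree is less than two, that is, if it is an endpoint of its path. A pair of points is *feasible* if both are live and they lie on different paths. The heuristic repeatedly adds the shortest feasible pair as an edge. After $n-1$ edges, it joins the two ends of the remaining path. The result is the *multi-fragment tour*.

Pairs of equal length are ordered by a fixed rule, say lexicographically by input indices. We make no general position assumption.

### 3.1 Locality of the next edge

Analyses of greedy heuristics often use the fact that a set whose diameter is less than the current edge length contains few unfinished points (see, e.g., [5] for greedy matching). We combine this fact with local lists. Let $K=2(6\delta+2)^\delta$, which is a constant.

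**Lemma 3.1.** *At any stage of the heuristic, let $\{x,y\}$ be a feasible pair of minimum length. In any local family, there is a list in which the stretch between $x$ and $y$ contains at most $K$ live points.*

*Proof.* Let $r=d(x,y)$, and take a list in which the stretch is covered by $2^\delta$ cubes of side $3r$. Divide each cube into $(3\delta+1)^\delta$ equal subcubes, for a total of $K/2$ subcubes. By (1), each has diameter at most $3\delta r/(3\delta+1)<r$.

A path has at most two live points. Thus, if a subcube contained three live points, two of them would be on different paths and would form a feasible pair shorter than $r$. So each subcube contains at most two live points. ∎

### 3.2 A list-based algorithm for multi-fragment Euclidean TSP

We can now prove the theorem of Mamano et al.

**Theorem 3.2.** *For every fixed dimension $\delta$ and every $L_p$ metric, there is a deterministic algorithm that finds the multi-fragment tour of $n$ points in $\mathbb R^\delta$ in $O(n\log n)$ worst-case time.*

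We store the lists of Theorem 2.2 as doubly linked lists, with pointers from each point to its nodes, and we unlink a point when it stops being live. Two points are *near* in a list if they are currently fewer than $K$ positions apart in it. In these terms, Lemma 3.1 says that the next edge is always near in some list.

When we unlink a point $z$ from a list, the pairs that become near in it are those that were exactly $K$ positions apart with $z$ strictly between them. There are fewer than $K$ such pairs, and we find them by walking at most $K$ steps from $z$ in each direction.

Each live point $x$ also stores the other end of its path, $\mathrm{mate}(x)$, which is $x$ itself for a single-point path. Thus, two distinct points $x,y$ form a feasible pair exactly when both are live and $\mathrm{mate}(x)\ne y$.

---

**Algorithm 2.** Multi-fragment tour from local lists.

1. Compute the lists of Theorem 2.2, and set $\mathrm{mate}(x)=x$ for every $x\in P$.
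2. Insert the near pairs of every list into a min-heap $H$, ordered by length and then by the tie-breaking rule. Duplicates are allowed.
3. While fewer than $n-1$ edges have been added, extract the minimum pair $\{x,y\}$ from $H$. If it is not feasible, discard it. Otherwise:
   - Let $x'=\mathrm{mate}(x)$ and $y'=\mathrm{mate}(y)$.
   - Add the edge $\{x,y\}$, and set $\mathrm{mate}(x')=y'$ and $\mathrm{mate}(y')=x'$.
   - For each $z\in\{x,y\}$ that now has degree two, and for each list, unlink $z$ and insert into $H$ the pairs that become near in that list.
4. Add the edge between the two remaining live points.

---

**Lemma 3.3.** *Whenever an iteration of Step 3 begins, $H$ contains every feasible pair that is near in some list.*

*Proof.* Such a pair was inserted in Step 2 or when it became near, so it suffices to show that it has not been extracted. An extracted pair is infeasible by the end of its iteration: either it already was, or its points have just been joined. It then stays infeasible, because degrees never decrease and paths never split. ∎

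*Proof of Theorem 3.2.* We show by induction that Algorithm 2 adds the same edges as the heuristic, in the same order. Suppose that this holds when an iteration of Step 3 begins, and let $e$ be the next edge of the heuristic. The lists contain exactly the live points, so $e$ is near in some list by Lemma 3.1, and it is in $H$ by Lemma 3.3. Hence, $H$ is nonempty, and the extracted pair either equals $e$ or precedes it. In the first case, $e$ is added. In the second, the pair is infeasible by the choice of $e$, so it is discarded. This completes the induction. Step 4 then closes the tour as the heuristic does.

Step 1 takes $O(n\log n)$ time by Theorem 2.2. Each of the $2^\delta$ lists contributes fewer than $Kn$ pairs in Step 2, and fewer than $K$ pairs for each of its at most $n$ deletions. Thus, there are fewer than $2^{\delta+1}Kn=O(n)$ insertions into $H$. Every iteration extracts a pair, so there are $O(n)$ iterations. Each heap operation takes $O(\log n)$ time, and the other work is constant per iteration. The total time is $O(n\log n)$. ∎

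## 4 Conclusions

The $O(n\log n)$ bound for the multi-fragment tour rests on two elementary facts: inserting two adjacent walls preserves an alternating coloring, and three endpoints cannot all belong to one path. After the initial sorting, the algorithm only unlinks list nodes and compares distances in a heap. We have not tried to optimize the constants, which are large and grow quickly with $\delta$.

Two questions about the construction remain.

- Can fewer lists be obtained just as simply? With bit operations, $O(\delta)$ shifted orders suffice [7, 8], while we use $2^\delta$ lists.
- Can trisection be adapted to insertions? Our application only deletes points, and Algorithm 1 needs to know all of $P$ in advance.
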